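# Anomalous diffusion through periodic cages under viscoelastic response: a friction law valid at all times

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We obtain the mean square displacement of a Brownian particle moving through a periodic array of cages in a viscoelastic medium, in any dimension. For high barriers the array acts as a single Maxwell element in parallel with the medium. We prove that this law becomes exact at low temperature, uniformly over all times, if and only if the friction kernel satisfies $K(t)\ln t\to0$. For power-law memory the relative error is of first order in the temperature. The cage plateau is then followed by normal diffusion, and finally by a return to subdiffusion at a time whose activation energy exceeds the barrier height.

## I. INTRODUCTION

A particle in a complex fluid is slowed down in two ways. The medium responds to its motion with a delay, and the structure of the medium confines it in cages which it leaves by thermal activation. Both effects enter the mean square displacement (MSD) measured in microrheology [1], for instance in the cytoskeleton [2] and in solutions of giant micelles [3].

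Santamaría-Holek, Rubí and Gadomski [4] described these systems through a non-Markovian diffusion equation whose memory function follows from a frequency-dependent Stokes friction. They obtained the MSD for free motion and for a harmonic force. For a periodic force they used a time-local approximation and a closure of the moments, with no estimate of the error.

It has since become clear that a given friction admits two inequivalent extensions to non-linear forces [5]. In a diffusion equation with memory, a periodic potential multiplies the subdiffusion coefficient by the Lifson–Jackson factor [6,7]. In the generalized Langevin equation, which describes a linear viscoelastic bath, Goychuk's simulations show that the free subdiffusion is eventually recovered after an extremely slow transient [8]. For this equation, homogenization theorems are available when the bath has finitely many relaxation times [9], and the competition between memory and barriers has been examined in double wells [10]. Formulas covering the transient are known for a Newtonian solvent. The closest to ours is the one-pole approximation of Fulde *et al.* [11], which Straube and Höfling found to agree with simulations [12]. Dean and Oshanin computed the late-time correction to the MSD in one dimension [13].

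In this paper we determine the whole MSD curve for high barriers, with a controlled error and for a general relaxation spectrum of the medium. The formula contains only the free friction, the curvature of the cage and the Grote–Hynes hopping rates [14]. We assume neither a rate description nor independence of the jumps, and we identify exactly the media for which the formula holds. As a consequence we also obtain the MSD of the equation of Ref. [4] at all times.

Section **II** introduces the dynamics and an exact expression for the effective friction. In Sec. **III** we state the result and bound this friction from both sides. Section **IV** passes to the time domain and shows that the condition on the memory is necessary. Applications are given in Sec. **V** and conclusions in Sec. **VI**.

## II. THE DIFFUSION EQUATION AND THE EFFECTIVE FRICTION

We set $k_B=1$ and denote the Laplace variable by $s$. The medium is characterized by the friction coefficient and the kernel
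$$
\beta(s)=\beta_0+\int\frac{k(d\nu)}{s+\nu},\qquad K(t)=\int e^{-\nu t}k(d\nu),\tag{1}
$$
where $\beta_0>0$ and $k$ is a positive measure on $(0,\infty)$ with $\beta(1)<\infty$. This includes the friction of Ref. [4],
$$
\beta(s)=\beta_0\left[1+(\tau s)^{\alpha-1}\right],\qquad 0<\alpha<1 .\tag{2}
$$
The particle has position $r\in\mathbb R^d$ and feels a smooth lattice-periodic potential $\phi$.

Suppose first that $k=\sum_{j=1}^Nk_j\delta_{\nu_j}$. As in Ref. [5], each mode is a bead $y_j$ with friction $\eta_j=k_j/\nu_j$, tied to the particle by a spring. We write $y_0=r$, $\eta_0=\beta_0$, $z_j=y_j-r$ and $\nabla_j=\partial/\partial y_j$. The energy is $\Phi=\phi+\frac12\sum_{j\ge1}k_j|z_j|^2$.

Mesoscopic nonequilibrium thermodynamics [15] gives the currents $J_j=-\eta_j^{-1}\rho\nabla_j(T\ln\rho+\Phi)$. Their entropy production $T^{-1}\sum_j\int\eta_j|J_j|^2/\rho$ is non-negative, and the density obeys
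$$
\frac{\partial\rho}{\partial t}=\sum_{j\ge0}\frac1{\eta_j}\nabla_j\cdot\left(T\nabla_j\rho+\rho\nabla_j\Phi\right).\tag{3}
$$
We start from equilibrium modulo the lattice. Thus $r$ has the density $p=e^{-\phi/T}/Z$ on a cell, and the $z_j$ are independent Gaussians with variance $T/k_j$ per component. Equilibrium averages are written $\langle\cdot\rangle$, and those at fixed $r$ are written $\langle\cdot\rangle_z$.

Eliminating the beads gives the generalized Langevin equation in integrated form,
$$
r(t)=r(0)+r_{\rm f}(t)-\int_0^tR(t-t')\nabla\phi(r(t'))\,dt',\qquad \hat R=\frac1{s\beta}.\tag{4}
$$
The free displacement $r_{\rm f}$ is a centred Gaussian process independent of $r(0)$. Its components are independent, with stationary increments and variance $2T\int_0^tR$. Equation (4) defines the motion for any friction (1). The MSD tensor and the mobility are
$$
M(t)=\left\langle[r(t)-r(0)]^{\otimes2}\right\rangle,\qquad \mu(s)=\frac{s^2\hat M(s)}{2T}.\tag{5}
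$$

It suffices to prove bounds on $\mu$ that are uniform in $N$. To see this, restrict $k$ to $[1/N,N]$ and move its mass to the right endpoints of an increasingly fine grid. Then $\beta_N\to\beta$, and the mass of each interval $(0,\nu)$ converges from below. The functions $R_N$ are decreasing, lie between $0$ and $1/\beta_0$, and converge to $R$. The free displacements converge in law as continuous processes, and by Gronwall's inequality so do the solutions of (4). The integral in (4) is at most $t\sup|\nabla\phi|/\beta_0$, so $M_N\to M$. Finally, Eq. (6) below gives $M_N\le2Tt/\beta_0$, whence $\mu_N\to\mu$.

For finite $N$, let $\mathcal L$ be the generator of (3) and put $Q(f)=\sum_{j\ge0}|\nabla_jf|^2/\eta_j$. The displacement along a vector $n$ is a martingale plus the time integral of $V=\mathcal L(n\cdot r)$. Under time reversal the displacement is odd and this integral is even, so they are uncorrelated [16]. Hence
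$$
n\cdot M(t)n=\frac{2Tt|n|^2}{\beta_0}-\Big\langle\Big(\int_0^tV\,dt'\Big)^2\Big\rangle .\tag{6}
$$
The Laplace transform of the last average is $2s^{-2}\langle V(s-\mathcal L)^{-1}V\rangle$. The variational formula for the resolvent then yields
$$
n\cdot\mu(s)n=\inf_\chi\Big\{\langle Q(n\cdot r-\chi)\rangle+\frac sT\langle\chi^2\rangle\Big\},\tag{7}
$$
where $\chi(r,z)$ is periodic in $r$.

We now separate the contribution of the medium. Let $\partial=\sum_{j\ge0}\nabla_j$, which is the gradient in $r$ at fixed $z$, and define
$$
F(\chi)=\sum_{j\ge0}\frac{\langle|\nabla_j\chi-\langle\nabla_j\chi\rangle|^2\rangle}{\eta_j}+\frac sT\langle\chi^2\rangle,\qquad m\cdot Y(s)m=\inf_{\langle\partial\chi\rangle=m}F(\chi).\tag{8}
$$
We call $\chi$ *reduced* if it is orthogonal to all the $z_j$, or equivalently if $\langle\nabla_j\chi\rangle=0$ for $j\ge1$. Subtracting from $\chi$ its projection on the $z_j$ preserves $\langle\partial\chi\rangle$ and does not increase $F$. Reduced functions therefore suffice in (8).

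In (7), write $\chi$ as a reduced function $\chi'$ plus a linear function of the $z_j$, and put $m=\langle\partial\chi'\rangle$. All the gradients of $m\cdot r-\chi'$ have zero mean. The rest of $n\cdot r-\chi$ has constant gradients $g_j$, subject only to $\sum_jg_j=n-m$. The expression in braces becomes
$$
F(\chi')+\frac{|g_0|^2}{\beta_0}+\sum_{j\ge1}\frac{s+\nu_j}{k_j}|g_j|^2 .
$$
The minimum of the last two terms is $|n-m|^2/\beta(s)$. Minimizing over $\chi'$ and $m$ gives
$$
\mu(s)=[\beta(s)+\Delta(s)]^{-1},\qquad \Delta=Y^{-1},\qquad a\cdot\Delta a=\sup_\chi\frac{(a\cdot\langle\partial\chi\rangle)^2}{F(\chi)}.\tag{9}
$$

Here $\langle\partial\chi\rangle=\langle\chi\nabla\phi\rangle/T$. Moreover $TF=\langle\chi(s+\mathcal A)\chi\rangle$, where $\mathcal A\ge0$ is self-adjoint, being a bounded finite-rank perturbation of $-\mathcal L$. Thus
$$
\Delta(s)=T^{-1}\langle\nabla\phi\otimes(s+\mathcal A)^{-1}\nabla\phi\rangle ,
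$$
which is analogous to the irreducible memory function of colloidal dynamics [17]. It is a Stieltjes matrix, that is, a superposition of functions $1/(s+\nu)$, $\nu\ge0$, with positive semidefinite weights. This property survives the limit $N\to\infty$. At any temperature, therefore, the cages add a passive viscoelastic friction to that of the medium.

## III. SCALING OF THE MEMORY FUNCTION

We make three assumptions on the landscape.

1. There is one global minimum per cell, $\phi(0)=0$, with Hessian $H>0$.
2. For some $U>0$, all connected components of $\{\phi<U\}$ are bounded. We call $W$ the one containing the origin.
3. Every critical point at height $U$ is a non-degenerate saddle of index one joining two different translates of $W$. We choose one representative $r_i$ of each modulo the lattice, joining $W$ to $W+\ell_i$. The vectors $\ell_i$ span $\mathbb R^d$.

No symmetry is required, and other local minima are allowed.

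Let $H_i$ be the Hessian at $r_i$ and $-\kappa_i$ its negative eigenvalue. The Grote–Hynes rates [14,18] and the associated diffusion tensor are
$$
\Gamma_i=\frac{\lambda_i}{2\pi}\sqrt{\frac{\det H}{|\det H_i|}}\,e^{-U/T},\qquad\lambda_i\beta(\lambda_i)=\kappa_i,\qquad D=\sum_i\Gamma_i\,\ell_i\otimes\ell_i .\tag{10}
$$
The root $\lambda_i>0$ is unique because $s\beta(s)$ increases from $0$ to $\infty$. A spring $H$ in series with a dashpot $TD^{-1}$ forms a Maxwell element. Its friction, and the MSD obtained by placing it in parallel with the medium, are
$$
\Delta_*(s)=\left(sH^{-1}+\frac DT\right)^{-1},\qquad\hat M_*(s)=\frac{2T}{s^2}\left[\beta(s)+\Delta_*(s)\right]^{-1}.\tag{11}
$$

Our main result is the following, with inequalities understood between quadratic forms.

*If $K(t)\ln t\to0$ as $t\to\infty$, there are positive constants $C,c,T_0$, depending only on $\phi$ and $\beta$, such that for $T<T_0$ and all $t>0$*
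$$
(1-C\varepsilon)M_*(t)\le M(t)\le(1+C\varepsilon)M_*(t),\qquad\varepsilon=T+\sqrt{K(e^{c/T})/T}.\tag{12}
$$
*If $K(t)\ln t$ does not tend to zero, then the relative error of $M_*$ does not tend to zero uniformly in $t$ as $T\to0$.*

In the first case $\varepsilon\to0$. One has $\varepsilon=O(T)$ whenever $K(t)=O(\ln^{-3}t)$, and in particular for (2).

In this section we assume $K(t)\ln t\to0$ and show that, for all $s>0$,
$$
-CT\Delta_*\le\Delta-\Delta_*\le C\varepsilon\,(\beta+\Delta_*).\tag{13}
$$
We work with the finite approximations of Sec. **II**. Constants may change from line to line, but they are independent of $s$, $T$ and large $N$. Note that the ratios between the eigenvalues of $\Delta_*$ are bounded.

The treatment of the saddles adapts the capacity estimates of Bovier *et al.* [19]. The additional difficulty is that the number of beads and their total friction are unbounded.

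Near a saddle we drop the index $i$ and write $r=r_i+xe+r_\perp$, where $e$ is the unstable unit vector pointing towards $W+\ell$. The transverse Hessian is $H_\perp$. We put
$$
u_0=1,\qquad u_j=\frac{\nu_j}{\lambda+\nu_j},\qquad\theta=-\frac{\lambda\beta'(\lambda)}{\beta(\lambda)}\in[0,1).
$$
From (1) one finds
$$
\sum_{j\ge0}\eta_ju_j=\beta(\lambda),\qquad\sum_{j\ge0}\eta_ju_j^2=(1-\theta)\beta(\lambda),\qquad\sum_{j\ge1}k_j(1-u_j)^2=\kappa\theta.\tag{14}
$$
Both $\lambda$ and $\theta$ converge as $N\to\infty$, and the limit of $\theta$ is less than one.

### A. Lower bound on the friction

We construct a trial function for (9). Consider the reaction coordinate
$$
X=x+\frac1{\beta(\lambda)}\sum_{j\ge1}\eta_ju_j\,e\cdot z_j .
$$
By (14), $Q(X)=(1-\theta)/\beta(\lambda)$. At fixed $r$, $X$ is Gaussian with mean $x$ and variance $T\theta/\kappa$. Let $G$ be the distribution function of a centred Gaussian of variance $T(1-\theta)/\kappa$. Then
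$$
\langle G'(X)^2\rangle_z=\frac{\kappa\,e^{-\kappa x^2/[(1+\theta)T]}}{2\pi T\sqrt{1-\theta^2}},\qquad\left\langle[G(X)-\mathbf 1_{x>0}]^2\right\rangle_z\le e^{-\kappa x^2/[(1+\theta)T]}.\tag{15}
$$
The first relation is a Gaussian integral. For $x>0$, the second follows by squaring and averaging the bound $1-G(X)\le\exp[-aX/T+a^2(1-\theta)/(2\kappa T)]$ with $a=\kappa x/(1+\theta)$. The case $x<0$ is symmetric.

Take disjoint balls of small fixed radius $\delta$ about the saddles. On each ball $\phi+\kappa x^2/(1+\theta)$ has its only minimum, which is non-degenerate, at the centre.

Assign the vector $\ell$ to each translate $W+\ell$. Assign vectors to the other components of $\{\phi<U\}$ in any way that commutes with lattice translations, which is possible because they are bounded. The closures of different components meet only at the saddles. This assignment can therefore be extended, after modification inside the balls of radius $\delta/2$, to a smooth map $h_0$ with $h_0-r$ periodic. For some $c'>0$, $h_0$ can be taken locally constant near every point of $\{\phi\le U+c'\}$ outside these smaller balls.

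In the ball about $r_i$ put
$$
h_1=h_0+f(r)\,[\ell_iG(X)-h_0],
$$
where $f$ is a smooth cutoff supported in the ball and equal to one on the smaller ball. Extend this by lattice translations, and put $h_1=h_0$ elsewhere. The trial function is $\chi=n\cdot(r-h_1)$.

In the region $\phi>U+c'$ we have $Q(n\cdot h_1)\le C|n|^2/T$, so its contribution is exponentially smaller than $e^{-U/T}$. On the rest of each shell $\delta/2\le|r-r_i|\le\delta$ we have $h_0=\ell_i\mathbf 1_{x>0}$, and (15) gives the same conclusion. The only other contribution comes from the smaller balls. By (15) and Laplace's method, each gives $(n\cdot\ell_i)^2[1+O(T)]$ times
$$
\frac{1-\theta}{\beta(\lambda)}\,\frac{\kappa}{2\pi T\sqrt{1-\theta^2}}\sqrt{\frac{2\pi T(1+\theta)}{\kappa(1-\theta)}}\,\frac{(2\pi T)^{(d-1)/2}}{\sqrt{\det H_\perp}}\,\frac{\sqrt{\det H}\,e^{-U/T}}{(2\pi T)^{d/2}}=\frac{\Gamma_i}T.\tag{16}
$$

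The function $\chi$ is bounded and equals $n\cdot r$ near the origin. Hence $\langle\chi^2\rangle=T\,n\cdot H^{-1}n\,[1+O(T)]$, and $\langle\partial\chi\rangle-n$ is exponentially small. The first sum in (8) is at most $\langle Q(n\cdot h_1)\rangle$, so
$$
F(\chi)\le(1+CT)\,n\cdot\Delta_*^{-1}n .
$$
Choosing $n=\Delta_*a$ in (9) proves the left inequality in (13).

### B. Upper bound on the friction

Let $\chi$ be any smooth reduced function, and put
$$
m=\langle\partial\chi\rangle,\qquad h=m\cdot r-\chi,\qquad\mathcal E(r)=\langle Q(h)\rangle_z,\qquad E=\langle Q(h)\rangle .
$$
Then $F=E+s\langle\chi^2\rangle/T$. We will show that $h$ changes by about $m\cdot\ell_i$ between neighbouring cages, and that this change requires dissipation at the saddle.

Following the physical picture of Ref. [8], we call a bead slow if $\nu_j<\nu_c$ and fast otherwise. Here $\nu_c=e^{-c/T}$, with $c$ fixed below. From (1),
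$$
K_{\rm s}\equiv\sum_{\rm slow}k_j\le3K(1/\nu_c)\le3T\varepsilon^2,\qquad\beta_0+\sum_{\rm fast}\eta_j\le2\beta(\nu_c)\le\frac C{\nu_c}.\tag{17}
$$
Shifting all the slow $z_j$ by a vector $a$ multiplies their density by
$$
L_a=\exp\Big[\sum_{\rm slow}\frac{k_j}T\Big(a\cdot z_j-\frac{|a|^2}2\Big)\Big],\qquad\langle L_a^2\rangle_z=e^{K_{\rm s}|a|^2/T}.\tag{18}
$$
For bounded $a$ the last quantity is $1+O(\varepsilon^2)$. Define $B(r,b)=\langle hL_{b-r}\rangle_z$. This is the mean of $h$ when the particle is at $r$, the fast beads are centred on $r$ and the slow beads are centred on $b$.

Let $b$ be random, with the density $\tilde p$ obtained by conditioning $p$ on a small fixed ball $|b|<\delta_1$. We will estimate the mean jump
$$
\mathcal J=\mathbb E\,[B(b+\ell,b)-B(b,b)]
$$
in two ways.

*The slow beads.* Since $\chi$ is periodic and reduced,
$$
\mathcal J-m\cdot\ell=\int_0^1dt\,\Big\langle g_t\sum_{\rm slow}\ell\cdot\nabla_j\chi\Big\rangle,\qquad g_t=\frac{\tilde p}pL_{-t\ell}-1 .\tag{19}
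$$
The ball carries all but an exponentially small part of $p$, so (18) gives $\langle g_t^2\rangle\le C\varepsilon^2$.

Split each term of the sum with weights $1-w_j$ and $w_j=s/(s+\nu_j)$. By the Cauchy–Schwarz inequality, the first part is at most $C\varepsilon[E\sum\eta_j(1-w_j)^2]^{1/2}$.

For the second part, let $\partial_w=\sum_{\rm slow}w_j\ell\cdot\nabla_j$ and $\mathcal N^2=|\ell|^2\sum_{\rm slow}k_jw_j^2/T$. The adjoint of $\partial_w$ for the Gaussian measure satisfies
$$
\langle(\partial_w^*g_t)^2\rangle=\mathcal N^2\langle g_t^2\rangle+\langle(\partial_wg_t)^2\rangle\le C\varepsilon^2\mathcal N^2 .
$$
Here we used $\partial_wg_t=-t|\ell|^2(g_t+1)\sum k_jw_j/T$ and $(\sum k_jw_j)^2\le K_{\rm s}\sum k_jw_j^2$. After integrating by parts, the second part is thus at most $C\varepsilon\mathcal N\langle\chi^2\rangle^{1/2}$.

Since $\eta_j(1-w_j)^2+k_jw_j^2/s=k_j/(s+\nu_j)$, the two parts combine into
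$$
|\mathcal J-m\cdot\ell|\le C\varepsilon\sqrt{\beta(s)F}.\tag{20}
$$
The possibly divergent static friction $\sum_j\eta_j$ does not appear in this bound.

*The saddle.* Choose $\delta$ so small that the cylinders $|x|\le2\delta$, $|r_\perp|\le\delta$ are disjoint modulo the lattice. We also require that on each of them
$$
\psi=\phi+\frac{\kappa\theta x^2}{1+\theta}-r_\perp\cdot H_\perp r_\perp
$$
has its only maximum at $r_i$. This is possible because the Hessian of $\psi$ there has the blocks $-\kappa(1-\theta)/(1+\theta)$ and $-H_\perp$. Let $E_i$ be the integral of $p\,\mathcal E$ over the cylinder, so that $\sum_iE_i\le E$.

Take $\delta_1<\delta$. Let $r_\perp$ have the Gaussian density of covariance $TH_\perp^{-1}$ conditioned on $|r_\perp|<\delta_1$, and call this density $q$. Let $x_0$ be uniform on $[\delta,\delta+\delta_1]$. The variables $b,r_\perp,x_0$ are independent, and we put $r_\pm=r_i\pm x_0e+r_\perp$.

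We move the particle from $r_-$ to $r_+$ by increasing $x$. The slow beads stay centred on $b$, while the fast beads are placed at
$$
y_j=r_i+r_\perp+xu_je+\xi_j .
$$
The $\xi_j$ have the equilibrium Gaussian law of the $z_j$ with one change: the variance of the combination $\sum_{\rm fast}k_j(1-u_j)e\cdot\xi_j$ is multiplied by $1-\theta$.

In the standardized variables $z_j\sqrt{k_j/T}$, the resulting law differs from equilibrium along a single direction. In that direction its variance is $1-\theta$, and by (14) its squared mean is at most $\kappa\theta x^2/T$. A one-dimensional Gaussian integral shows that its density relative to equilibrium has second moment at most
$$
I(x)=\frac1{\sqrt{1-\theta^2}}\exp\frac{\kappa\theta x^2}{(1+\theta)T}.\tag{21}
$$

Let $\Psi(x)$ be the mean of $h$ in this state. Its derivative is the mean of $\sum u_je\cdot\nabla_jh$, summed over the particle and the fast beads. Equations (14), (18) and (21) give
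$$
|\Psi'(x)|^2\le(1+C\varepsilon^2)(1-\theta)\beta(\lambda)\,I(x)\,\mathcal E(r).
$$
The exponent in $q^2I/p$ is $\psi/T$, so Laplace's method gives
$$
(1-\theta)\beta(\lambda)\int\frac{q^2I}p\,dx\,dr_\perp=2\pi T\beta(\lambda)\sqrt{\frac{\det H_\perp}{\kappa\det H}}\,e^{U/T}[1+O(T)]=\frac T{\Gamma_i}[1+O(T)].
$$
Applying the Cauchy–Schwarz inequality on the cylinder, we obtain
$$
\mathbb E\,|\Psi(x_0)-\Psi(-x_0)|\le(1+C\varepsilon)\sqrt{TE_i/\Gamma_i}.\tag{22}
$$

*The descent into the cages.* At $r_\pm$ we let the fast beads return to equilibrium. The Gaussian Poincaré inequality bounds the variance of $h$ in these beads by the mean of $\sum_{\rm fast}(T/k_j)|\nabla_jh|^2\le TQ(h)/\nu_c$. Therefore
$$
|\Psi(\pm x_0)-B(r_\pm,b)|^2\le\frac{CT}{\nu_c}I(x_0)\,\mathcal E(r_\pm).
$$
We average the square root and use the Cauchy–Schwarz inequality as before. The integral of $q^2I/p$ now runs only over $|x|\ge\delta$, where $\psi$ is below $U$ by a fixed amount.

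Next, join $0$ to $r_i-\delta e$ by a smooth curve in $W$, and $\ell$ to $r_i+\delta e$ by one in $W+\ell$. Fix $\delta_1$ so small that $\phi$ stays below $U$ by a fixed amount within distance $2\delta_1$ of these curves.

Add to each curve a displacement affine in its parameter, so that the first joins $b$ to $r_-$ and the second joins $b+\ell$ to $r_+$. At every value of the parameter, one of the two independent endpoints has weight at least $1/2$. The moving point thus has a density bounded by $CT^{-d/2}$.

Along these curves, (17) and (18) give $|\nabla_rB(r,b)|^2\le C\mathcal E(r)/\nu_c$. Since $Z\le CT^{d/2}$, the mean square variation of $B$ along either curve is at most $C\nu_c^{-1}E\sup e^{\phi/T}$, with the supremum taken over the neighbourhood just chosen.

Absorbing powers of $T$, we conclude that there is a $c>0$, independent of the choice of $\nu_c$, for which these four contributions to $\mathcal J$ total at most
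$$
C\nu_c^{-1/2}e^{(U-2c)/(2T)}\sqrt E .
$$
We use this $c$ in $\nu_c=e^{-c/T}$. The contributions are then exponentially small compared with $\sqrt{TE/\Gamma_i}$. Together with (20) and (22), this proves
$$
|m\cdot\ell_i|\le(1+C\varepsilon)\sqrt{\frac{TE_i}{\Gamma_i}}+CT\sqrt{\frac{TE}{\Gamma_i}}+C\varepsilon\sqrt{\beta(s)F}.\tag{23}
$$

To conclude, take any vector $a$ and put $n=\Delta_*a$. Then
$$
a\cdot m=\sum_i\frac{\Gamma_i}T(n\cdot\ell_i)(m\cdot\ell_i)+s\,m\cdot H^{-1}n .
$$
We have $\Gamma_i|n|/T\le C|a|$. By (23), the sum is at most
$$
(1+C\varepsilon)\sqrt{E\,n\cdot Dn/T}+C\varepsilon|a|\sqrt{\beta F}.
$$
For the last term we use $m=\langle\chi\nabla\phi\rangle/T$ and $\langle\nabla\phi\otimes\nabla\phi\rangle=T\langle\nabla\nabla\phi\rangle=T[H+O(T)]$. It is at most
$$
(1+CT)\sqrt{s\,n\cdot H^{-1}n}\,\sqrt{s\langle\chi^2\rangle/T}.
$$
Adding the two estimates, we arrive at
$$
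|a\cdot m|\le\left[(1+C\varepsilon)\sqrt{a\cdot\Delta_*a}+C\varepsilon|a|\sqrt\beta\right]\sqrt F .\tag{24}
$$
By (9), this gives the right inequality in (13). Both inequalities pass to the limit $N\to\infty$.

## IV. SCALING OF THE MSD

### A. From frequencies to times

Inverting a Laplace transform known only on the real axis generally degrades the error. Here it does not, because $Y_*=\Delta_*^{-1}$ is affine in $s$.

Let $|\arg s|\le3\pi/4$, and put
$$
\omega=|s|,\qquad P=\omega+\|D\|/T,\qquad S(\omega)=\beta(\omega)+1/P .
$$
In this sector $|s+\nu|$ is comparable to $\omega+\nu$, and the argument of $s+\nu$ lies between $0$ and $\arg s$. Any Stieltjes matrix $\Sigma$, with a non-negative constant term allowed, therefore satisfies
$$
\|\Sigma(s)\|\le C\|\Sigma(\omega)\|,\qquad{\rm Re}\left[e^{i(\arg s)/2}\Sigma(s)\right]\ge C^{-1}\Sigma(\omega).\tag{25}
$$
We claim that
$$
\|\Delta(s)-\Delta_*(s)\|\le C\varepsilon S(\omega).\tag{26}
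$$
If $\varepsilon SP$ exceeds a small fixed constant, (13) and (25) bound each of the two matrices by $C\varepsilon S$. Otherwise we may invert (13), which gives $\|Y-Y_*\|\le C\varepsilon SP^2$ at the three points $\omega,2\omega,3\omega$.

For real $n$, the function $n\cdot Yn$ is positive on the positive axis and has non-negative imaginary part in the upper half-plane. Such a function is a complete Bernstein function [20], that is,
$$
n\cdot Y(s)n=a_0+a_1s+\int\frac s{s+\nu}\,\sigma(d\nu),\qquad a_0,a_1,\sigma\ge0 .
$$
The second divided difference of $f=n\cdot(Y-Y_*)n$ is consequently
$$
f[2\omega,3\omega,s]=-\int\frac{\nu\,\sigma(d\nu)}{(2\omega+\nu)(3\omega+\nu)(s+\nu)} .
$$
Its modulus is at most $C|f[2\omega,3\omega,\omega]|$. Newton's interpolation formula then gives $|f(s)|\le C\max_{j=1,2,3}|f(j\omega)|$. By polarization, $\|Y(s)-Y_*(s)\|\le C\varepsilon SP^2$. Since $\|\Delta_*(s)\|\le C/P$, inverting once more proves (26).

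From (13) and (25), both $\mu$ and $\mu_*=(\beta+\Delta_*)^{-1}$ have norm at most $C/S$. The identity $\mu-\mu_*=\mu(\Delta_*-\Delta)\mu_*$ now gives
$$
\|\mu(s)-\mu_*(s)\|\le\frac{C\varepsilon}{S(\omega)}.\tag{27}
$$
We invert (5) along the rays $\arg s=\pm3\pi/4$, joined by the arc $|s|=1/t$ through the positive axis. The function $\omega S(\omega)$ increases, so $1/S(\omega)\le\omega t/S(1/t)$ on this contour. It follows that
$$
\|M(t)-M_*(t)\|\le\frac{C\varepsilon\,Tt}{S(1/t)}.\tag{28}
$$

The function $n\cdot\mu_*n$ is also a complete Bernstein function, so $n\cdot M_*n$ is increasing and concave. Hence $M_*(t')\le(1+t'/t)M_*(t)$. Taking the Laplace transform in $t'$ at $s=1/t$ gives
$$
M_*(t)\ge Tt\,\mu_*(1/t)\ge\frac{Tt}{C\,S(1/t)} .
$$
Together with (28), this proves Eq. (12).

### B. Failure of the law for slower memories

Suppose now that $K(e^u)\ge c_0/u$, with $c_0>0$, along a sequence $u\to\infty$. We take $T=4U/u$.

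The modulus $\gamma(s)=s\beta(s)$ is increasing, tends to zero with $s$, and satisfies $\gamma(1/t)\ge K(t)$. Thus $\ln\gamma$ varies by $O(\ln u)$ on $[e^{-u},e^{-u/2}]$. Put $\Lambda=e^{\sqrt u}$. This interval contains about $\sqrt u/4$ consecutive windows of the form $[s/\Lambda^2,s]$, and on one of them $\gamma$ varies by a factor $1+o(1)$. We fix this $s$ and now call slow the beads with $\nu_j<\nu_c=s/\Lambda$.

From (1) we have $\gamma(s/\Lambda^2)\le K_{\rm s}+2\gamma(\nu_c)/\Lambda$ and $K_{\rm s}\le2\gamma(\nu_c)$. Hence $K_{\rm s}\to0$ and $K_{\rm s}\ge[1-o(1)]\gamma(s)$. Also $\|s\Delta_*(s)\|\le Ce^{-u/4}=o(\gamma(s))$. Therefore
$$
\mu_*(s)\ge[1-o(1)]\,\frac s{K_{\rm s}} .\tag{29}
$$

Let $g\ne0$ be a reciprocal lattice vector and $n=g/|g|$. The variable $\xi=\sum_{\rm slow}k_j\,n\cdot z_j/K_{\rm s}$ has variance $v=T/K_{\rm s}$, with $T\le v\le C$. In (7) we choose
$$
\chi=-\xi+a\sin(g\cdot r+|g|\xi),\qquad 0<a<1 .
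$$
Then $n\cdot r-\chi$ depends only on the weighted centre of the slow beads, and $Q(n\cdot r-\chi)\le C\nu_c/K_{\rm s}$. Since $\langle\sin^2g\cdot r\rangle=O(T)$, Gaussian integration by parts gives
$$
\langle\chi^2\rangle\le v\left[1-2a|g|e^{-|g|^2v/2}\langle\cos g\cdot r\rangle+Ca^2\right].
$$
We have $\langle\cos g\cdot r\rangle\to1$. For a small fixed $a$, the bracket is therefore at most $1-c_1$ with $c_1>0$. Letting $N\to\infty$ at fixed $u$, we find
$$
n\cdot\mu(s)n\le\left(1-c_1+\frac C\Lambda\right)\frac s{K_{\rm s}} .\tag{30}
$$

A relative error tending to zero uniformly in $t$ would do the same uniformly in $s$. Equations (29) and (30) exclude this, which completes the proof of the main result. The condition $K(t)\ln t\to0$ has the form of Berman's condition for the extremes of stationary Gaussian sequences [21].

## V. APPLICATION TO MICRORHEOLOGY

We now return to the two situations considered in Ref. [4], using the friction (2). The formulas below are theoretical predictions, and no data have been fitted.

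### A. The cytoskeleton: shear modulus with escape from the cage

For a cubic landscape $H$ and $D$ are scalars. The modulus inferred from a probe of radius $a$ through the generalized Stokes–Einstein relation is $\tilde G=s/(6\pi a\mu)$. Equation (26) gives
$$
\tilde G(s)=\frac1{6\pi a}\left[s\beta(s)+H\frac{st_1}{1+st_1}\right][1+O(T)],\qquad t_1=\frac T{HD}.\tag{31}
$$
This holds at all frequencies, including on the imaginary axis.

For $|s|t_1\gg1$, $|s|\tau\ll1$ and $\alpha=3/4$, it reduces to a constant plus a term in $s^{3/4}$. That is the form used in Ref. [4] for the data of Ref. [2]. Equation (31) shows how it ends at low frequencies if the probe can leave its cage.

### B. Giant micelles: the MSD under a periodic force

Consider in one dimension the force $F_0\cos(x/l)$ proposed in Ref. [4]. Here $U=2F_0l$ and $H=\kappa=F_0/l$, so that
$$
D=2\pi l^2\lambda\,e^{-U/T},\qquad\lambda\beta(\lambda)=\kappa .
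$$

With $u=s\beta/\kappa$ and $v=\beta D/T$ we have $\beta\mu_*=(u+v)/(1+u+v)$. Replacing this by $u/(1+u)+v/(1+v)$ produces the relative error
$$
\frac{uv\,(2+u+v)}{(u+v)(1+u)(1+v)} .
$$
For $|\arg s|\le3\pi/4$, the numbers $1,u,v$ lie in a cone of opening at most $3\pi/4$. The error is thus at most $C\min(|u|,|v|)\le C\gamma(1/t_1)/\kappa$, which is exponentially small. The same is true of the error made by neglecting $\beta_0$ next to $T/D$. The contour estimate of Sec. **IV** then yields, uniformly for $t>0$,
$$
M(t)=\Big\{M_{\rm h}(t)+2Dt\,E_{1-\alpha,2}\big[-(t/t_2)^{1-\alpha}\big]\Big\}[1+O(T)].\tag{32}
$$
Here $\hat M_{\rm h}=2T/[s(\kappa+s\beta)]$ gives the MSD in a harmonic trap, and $E_{a,b}(z)=\sum_{j\ge0}z^j/\Gamma(aj+b)$ is the Mittag-Leffler function. The second crossover time is
$$
t_2=\tau\left(\frac{D_0}D\right)^{1/(1-\alpha)},\qquad D_0=\frac T{\beta_0}.\tag{33}
$$

Equation (32) displays four regimes.

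1. The particle moves freely until it feels the cage.
2. The MSD stays on the plateau $2T/\kappa$ up to the time $t_1$.
3. For $t_1\ll t\ll t_2$ the diffusion is normal, $M\simeq2Dt$, although the medium has no longest relaxation time.
4. For $t\gg t_2$ the free law $M\simeq2D_0\tau^{1-\alpha}t^\alpha/\Gamma(1+\alpha)$ is recovered.

The approximation of Ref. [4] consists of a term in $t^\alpha$ and a bounded cage term, and contains neither of the two activated times.

The activation energy of $t_1$ is $U$, whereas that of $t_2$ is $U/(1-\alpha)$. For the exponents $\alpha=3/4$ and $\alpha=3/5$ used in Ref. [4], the latter equals $4U$ and $5U/2$. This quantifies, for overdamped motion, the slow transient reported in Ref. [8].

The order $T$ of the error in (12) cannot be improved in general. For $K=0$, the exact long-time coefficient for this force is $D_0/I_0(U/2T)^2$, with $I_0$ the modified Bessel function [6]. It equals $D[1-T/(2U)+O(T^2)]$.

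### C. The non-Markovian diffusion equation

The equation of Ref. [4] reads
$$
\frac{\partial\rho}{\partial t}=\int_0^t\zeta(t-t')\,\nabla\cdot(T\nabla\rho+\rho\nabla\phi)(t')\,dt',\qquad\hat\zeta=\frac1\beta .
$$
Its solution is an average over an operational time $t'$ of the Markovian solution with unit friction [22]. The weight has Laplace transform $\beta e^{-t's\beta}$, and it is a probability distribution because $s\beta$ is a Bernstein function.

Averaging preserves uniform relative bounds. We may therefore apply (12) with $K=0$ and $\beta_0=1$, calling $D_1$ the corresponding tensor (10). For Boltzmann-distributed starting points and any friction (1), the MSD of this equation is given by (11) with $\Delta_*$ replaced by
$$
\left(sH^{-1}+\frac{D_1}{T\beta(s)}\right)^{-1}.\tag{34}
$$
The relative error is $O(T)$ at all times.

The two descriptions thus have the same spring and differ only in the dissipative element. In the diffusion equation with memory this element inherits the frequency dependence of the medium. In a viscoelastic bath it is Newtonian.

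## VI. DISCUSSION

We have shown that a periodic array of deep cages adds a single Maxwell element to the friction of a viscoelastic medium. Its spring is the curvature of the cage, and its dashpot is fixed by the Grote–Hynes rates. The resulting MSD has no adjustable parameters, and it is accurate uniformly in time exactly when $K(t)\ln t\to0$.

This condition has a simple meaning. The modes that remain frozen during an activated waiting time have a total stiffness of order $K(e^{c/T})$. The elastic energy they store in one jump must be small compared with $T$. They then leave each jump unaffected, while their accumulated reaction to many jumps survives as the term $\beta(s)$ in parallel with the cages.

The result concerns the second moment of overdamped motion in equilibrium, and it is asymptotic in the temperature for a fixed potential and a fixed medium. We have not estimated the constants. They may be large when $\alpha$ is small, in line with the high barriers that rate theory requires in the simulations of Ref. [8]. Inertia and disordered landscapes are not covered.

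Equations (32) and (34) also suggest an experimental test. With power-law friction, a window of normal diffusion after the plateau occurs for the viscoelastic bath but not for the diffusion equation with memory. Its presence, and the ratio $1/(1-\alpha)$ between the activation energies of its two ends, would distinguish the two mechanisms from the MSD alone.

## References

[1] T. G. Mason and D. A. Weitz, Phys. Rev. Lett. **74**, 1250 (1995).

[2] L. Deng *et al.*, Nature Materials **5**, 636 (2006).

[3] M. Bellour, M. Skouri, J.-P. Munch and P. Hébraud, Eur. Phys. J. E **8**, 431 (2002).

[4] I. Santamaría-Holek, J. M. Rubí and A. Gadomski, J. Phys. Chem. B **111**, 2293 (2007).

[5] I. Goychuk and P. Hänggi, *Subdiffusive dynamics in washboard potentials: two different approaches and different universality classes*, arXiv:1101.1812.

[6] S. Lifson and J. L. Jackson, J. Chem. Phys. **36**, 2410 (1962).

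[7] E. Heinsalu, M. Patriarca, I. Goychuk and P. Hänggi, J. Phys.: Condens. Matter **19**, 065114 (2007).

[8] I. Goychuk, Phys. Rev. E **80**, 046125 (2009).

[9] M. Ottobre and G. A. Pavliotis, Nonlinearity **24**, 1629 (2011); G. A. Pavliotis, G. Stoltz and U. Vaes, arXiv:2007.16087.

[10] A. Klimek, B. A. Dalton and R. R. Netz, *Subdiffusion from competition between multi-exponential friction memory and energy barriers*, arXiv:2506.03036.

[11] P. Fulde, L. Pietronero, W. R. Schneider and S. Strässler, Phys. Rev. Lett. **35**, 1776 (1975).

[12] A. V. Straube and F. Höfling, J. Phys. A **57**, 295003 (2024).

[13] D. S. Dean and G. Oshanin, arXiv:1405.3770.

[14] R. F. Grote and J. T. Hynes, J. Chem. Phys. **73**, 2715 (1980).

[15] D. Reguera, J. M. Rubí and J. M. G. Vilar, J. Phys. Chem. B **109**, 21502 (2005).

[16] A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

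[17] B. Cichocki and W. Hess, Physica A **141**, 475 (1987).

[18] J. S. Langer, Ann. Phys. (N.Y.) **54**, 258 (1969).

[19] A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, J. Eur. Math. Soc. **6**, 399 (2004).

[20] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, Berlin, 2012), Chaps. 2, 6 and 7.

[21] S. M. Berman, Ann. Math. Statist. **35**, 502 (1964).

[22] I. M. Sokolov, Phys. Rev. E **66**, 041101 (2002).
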